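# The spatial Λ-Fleming–Viot process in the plane: The genetic ancestors of a recombining chromosome

Claude

*Autonomous unpublished manuscript*

**Abstract.** We trace the ancestry of entire chromosomes in the spatial Λ-Fleming–Viot process with recombination on $\mathbb R^2$, allowing reproduction events of several sizes. We prove a law of large numbers, as $t\to\infty$, for the locations of the genetic ancestors of a sample at time $t$ in the past and for the amounts of material they carry. A chromosome of length $R$ breaks into about $\varrho Rt/\log t$ segments, where $\varrho$ is an effective recombination rate, but it has only $\frac12\log 3$ times as many ancestors. Its ancestral material has a Gaussian profile $\Phi$, whereas the density of its ancestors is proportional to $2\Phi/(1+2\Phi)$. An ancestor at a given location carries an exponentially distributed amount of material. Two individuals sampled at a distance of order $\sqrt t$ have coalesced at a vanishing fraction of their loci, yet they share a positive fraction of their genetic ancestors. The reproduction mechanism, including any large extinction/recolonization events, enters these limits only through $\varrho$ and the dispersal rate.

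## 1. Introduction

### 1.1. Background

Recombination distributes the ancestry of a chromosome among many individuals. The members of a past generation from whom some part of it was inherited are its *genetic ancestors*. How many there are, where they lived and how much each contributed are basic questions for anyone who wants to read the history of a population from its genomes.

For a panmictic population at equilibrium, the number of genetic ancestors was investigated by Wiuf and Hein [16] and by Derrida and Jung-Muller [8]. Baird, Barton and Etheridge [3] followed the descendants of one genome in a branching approximation. Lambert, Miró Pina and Schertzer [14] proved that, at equilibrium, the ancestor of one end of a long chromosome carries an asymptotically exponential amount of material, scattered on a logarithmic scale.

For populations in two dimensions, the rigorous work has focused on a fixed number of loci. Zähle, Cox and Durrett [17] considered two loci in the stepping stone model. Etheridge and Véber [10] added recombination to the spatial Λ-Fleming–Viot process of [5], in order to look for traces of large extinction/recolonization events in the correlations between loci. They observed that most recombinations are quickly undone by coalescence, and bounded the waiting time for an *effective* one. From this they deduced, on a logarithmic scale, when the coalescence times at two loci become independent. Their paper is our starting point.

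Whole chromosomes have been studied by approximation and simulation. Barton, Etheridge, Kelleher and Véber [4] used the lengths of shared blocks for inference. Kelleher, Etheridge, Véber and Barton [13] asked where the ancestors of an individual are located. They found that pedigree ancestors advance as a travelling wave, whereas genetic ancestors eventually spread over a distance of order $\sqrt t$, in a way that is insensitive to the local details of the model. To our knowledge, no limit theorem has been available for the number or the locations of the genetic ancestors in the plane.

We prove such a theorem here. The obstacle is that the number of ancestral lineages grows almost as fast as the area they occupy. They never cease to interact, and the interaction changes the answer at leading order.

### 1.2. The model

Fix a finite set $I$ of types of events. Type $i$ has

- an intensity $\lambda_i>0$ and a radius $r_i>0$;
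- an impact $u_i\in(0,1)$;
- a number of parents $j_i\ge1$.

Each type is either *sexual*, in which case $j_i\geq2$, or *clonal*. We assume that at least one type is sexual.

Events of type $i$ fall according to a Poisson point process with intensity $\lambda_i\,ds\otimes dz$ on $\mathbb R\times\mathbb R^2$. At an event with centre $z$, we draw $j_i$ parents at independent uniform points of the disc $B(z,r_i)$. Their offspring replace a fraction $u_i$ of the population at every point of the disc.

Each individual carries one chromosome $[0,R]$, with length measured in Morgans. In a clonal event, an offspring copies a uniformly chosen parent. In a sexual event, it chooses a uniform ordered pair of distinct parents and copies them alternately, switching at the points of a rate one Poisson process along the chromosome.

The small events of [10] with two or more parents are sexual, and the large events are clonal. On two loci at distance $g$ we recover the dynamics of [10] with recombination probability $(1-e^{-2g})/2$, now on the plane and with fixed parameters.

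We write $V_i=\pi r_i^2$ and $V_i(z)=|B(0,r_i)\cap B(z,r_i)|$, and we set $r_0=2\max_i r_i$.

### 1.3. Genealogical relationships

We shall only use the ancestral process, which we now construct. From here on, time runs backward.

An *individual* is either a member of the sample, which appears at time $0$, or a parent of an event, which appears at the time of that event. An individual $v$ stays at its location $Y(v)$ until its *birth*. To each pair consisting of an individual and a later event whose disc covers it, we attach three independent marks:

- a coin, whose probability of success is the impact of the event;
- a choice of parent, or of an ordered pair of parents, as above;
- a stationary Markov chain on $\{1,2\}$, indexed by $x\in\mathbb R$ and jumping at rate one.

The birth of $v$ is the first event at which its coin succeeds. If that event is sexual, the value of the chain at $x$ says which of the two parents transmitted locus $x$.

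The *pedigree* $\mathcal P$ consists of all this information except the chains. We write $\omega(x)$ for the family of the values of all the chains at $x$. The lineage $\gamma^\alpha_x(s)$ is the individual who carries, at time $s$, the ancestor of locus $x$ of the $\alpha$th member of the sample. It is a function of $\mathcal P$ and $\omega(x)$.

Let $\mathcal F_s$ be generated by the events in $[0,s]$, their parents and their marks, and let $\mathcal H_x=\sigma(\mathcal P;\ \omega(x'),\,x'\le x)$. The construction has two Markov properties.

**(M1)** Given $\mathcal F_s$, the evolution after time $s$ is a fresh copy of the construction, started from the individuals present at time $s$.

**(M2)** Given $\mathcal P$, the process $\omega$ is a stationary reversible Markov process with independent coordinates.

The second is Donnelly's description [9] of inheritance in a pedigree. Conditioning on $\mathcal H_x$ integrates out the chains one at a time, and so it preserves $\mathcal F_s$-measurability.

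A single lineage is a compound Poisson process. Its jump intensity $J$, its variance $\sigma^2$ per coordinate and unit time, and its rate $a$ of sexual births are

$$
J(z)=\sum_i\frac{\lambda_iu_iV_i(z)}{V_i},\qquad \sigma^2=\frac12\sum_i\lambda_iu_iV_ir_i^2,\qquad a=\sum_{i\text{ sexual}}\lambda_iu_iV_i .
$$

The set of genetic ancestors of a sample of size $n$ is

$$
\mathcal A_t=\{\gamma_x^\alpha(t):x\in[0,R],\ 1\le\alpha\le n\}.
$$

An ancestor $v$ carries the length $\operatorname{len}(v)=\sum_\alpha|\{x\in[0,R]:\gamma^\alpha_x(t)=v\}|$. A *segment* is a maximal subinterval of $[0,R]$ on which one of the maps $x\mapsto\gamma_x^\alpha(t)$ is constant, and $\Sigma_t$ denotes the total number of segments. It is finite, because births occur at a bounded rate and each individual has at most two parents.

*The problem*: As $t\to\infty$, how large is $\mathcal A_t$, where are its members, and how is the ancestral material divided among them?

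### 1.4. Main results

Let $\bar F(s)$ be the probability that two lineages which have just been separated by a recombination have not returned to a common individual by time $s$. We shall see that the limit

$$
\varrho:=a\lim_{s\to\infty}\bar F(s)\log s
$$

exists in $(0,\infty)$. The natural unit of length along the chromosome at time $t$ is

$$
\ell_t:=\frac{\log t}{\varrho\, t}.
$$

We begin with two loci. Let $K_g(t)$ be the probability that two loci at distance $g$ on one sampled chromosome have the same ancestor at time $t$.

**Proposition 1.1.**

(a) *For every $l>0$, $K_{l\ell_t}(t)\to e^{-l}$ as $t\to\infty$.*

(b) *If $t\to\infty$ and $g\to0$ with $gt\ge(\log t)^{5/4}$, then $K_g(t)\sim 1/(\varrho gt)$.*

Part (a) is a sharp form, in our setting, of the effective recombination of [10]. Part (b) measures the correlation that remains after two loci have decorrelated. It is negligible for each pair of loci, but its sum along a chromosome is not.

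For the main theorem, fix distinct points $y_1,\dots,y_n\in\mathbb R^2$ and sample one individual at each of the points $y_\alpha\sqrt t$. The length $R$ may depend on $t$. We assume that it is bounded above and that

$$
\frac{\log (Rt)}{\log t}\longrightarrow\kappa\in(0,1]. \tag{1}
$$

A fixed chromosome corresponds to $\kappa=1$. Set

$$
\varphi_\alpha(y)=e^{-|y-y_\alpha|^2/(2\sigma^2)},\qquad \Phi=\sum_{\alpha=1}^n\varphi_\alpha,\qquad\Theta=1+2\kappa\Phi .
$$

**Theorem 1.2.** *As $t\to\infty$, the following convergences hold in $L^1$.*

(a) $(\ell_t/R)\,\Sigma_t\to n$.

(b) *For every bounded continuous $F:\mathbb R^2\times[0,\infty)\to\mathbb R$,*

$$
\frac{\ell_t}{R}\sum_{v\in\mathcal A_t}F\Big(\frac{Y(v)}{\sqrt t},\frac{\operatorname{len}(v)}{\ell_t}\Big)\longrightarrow\int_{\mathbb R^2}\frac{\Phi(y)}{2\pi\sigma^2\,\Theta(y)}\int_0^\infty F\big(y,\Theta(y)l\big)\,e^{-l}\,dl\,dy .
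$$

Thus an ancestor near $y\sqrt t$ carries an exponential length with mean $\Theta(y)\ell_t$. Where ancestral material is abundant, each ancestor carries more of it, and so the profile of the ancestors is flatter than that of the material.

**Corollary 1.3.** *Let $R$ be fixed. The following convergences hold in probability.*

(a) *For a single individual,*

$$
\frac{\log t}{t}\,|\mathcal A_t|\to\frac{\log3}{2}\,\varrho R\qquad\text{and}\qquad\frac{|\mathcal A_t|}{\Sigma_t}\to\frac{\log 3}{2}.
$$

(b) *For $n=2$, the fraction of the genetic ancestors of the first individual who are also genetic ancestors of the second converges to*

$$
\frac1{\pi\sigma^2\log3}\int_{\mathbb R^2}\Big(\frac{\varphi_1}{1+2\varphi_1}+\frac{\varphi_2}{1+2\varphi_2}-\frac{\varphi_1+\varphi_2}{1+2\varphi_1+2\varphi_2}\Big)dy .
$$

*This limit is positive, and it tends to $\log(9/5)/\log3\approx0.535$ as $|y_1-y_2|\to0$.*

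To see where $\Theta$ comes from, suppose that the ancestor of locus $x$ lies near $y\sqrt t$, and consider the material it carries to the right of $x$. The rest of the segment containing $x$ contributes $\ell_t$ on average. A locus at distance $g\gg\ell_t$ is present with probability about $2\Phi(y)/(\varrho gt)$, and integrating over $g\le R$ gives $2\kappa\Phi(y)\ell_t$. The logarithm in the first term comes from the recurrence of planar random walk, and that in the second from the integral of $1/g$. The two terms have the same order, and $\varrho$ cancels from their ratio.

**Remark 1.4 (Method).** A proof by moments, as in [14], would require the probability that arbitrarily many loci have one ancestor. We never follow more than three lineages. We show that the amount of material just described has an asymptotically deterministic *conditional* expectation given $\mathcal H_x$, once the location $y$ is specified. Property (M2) then determines the whole limit law.

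The principle that a constant potential forces exponential occupation times goes back to Darling and Kac [7]. Dividing a total length by a mean clump size is Aldous's heuristic [1], which was applied to Markov chains along the genome in [11]. The process $\omega$ is also a relative of the dynamical random walks and webs of [6, 12].

**Remark 1.5 (Scope).** The parameters of the events are fixed as $t\to\infty$. We do not treat events whose radius grows with the scale of observation, as it does in [10], nor samples at separation $t^b$ with $b<1/2$.

Section 2 discusses the meaning of these results. Section 3 gives sharp estimates on the coalescence time of two lineages, which are used in Section 4 to prove Proposition 1.1. Theorem 1.2 and its corollary are proved in Section 5.

## 2. Biological motivation

Take $R$ fixed. By Theorem 1.2, the number of genetic ancestors per unit area near $y\sqrt t$ is asymptotically

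$$
\frac{\varrho R}{4\pi\sigma^2\log t}\cdot\frac{2\Phi(y)}{1+2\Phi(y)} . \tag{2}
$$

The first factor is a ceiling, which is approached as the sample grows. Beyond a certain point, sampling more individuals mostly reveals more material from ancestors who have already been found. Near its own location, a single chromosome already reaches two thirds of the ceiling. Since the shape of (2) is the same for all our models, it also makes precise the insensitivity to local details observed in [13].

When there is a single type of event, the constants are explicit. Let $\mathcal N=j/u$ be the neighbourhood size and let $T=at$ be the number of generations. Remark 3.3 below gives $\varrho=2\mathcal Na$. The number of genetic ancestors of one chromosome is therefore asymptotic to

$$
(\log 3)\,\frac{\mathcal N R\,T}{\log T}.
$$

One should expect this approximation to be accurate only when $\log T$ is large compared with $\mathcal N$.

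We can now return to the question behind [10], namely whether large events leave a signature in the ancestry of linked loci. Suppose that type $1$ is the only sexual type, and add clonal events of any fixed sizes. The limit law in Theorem 1.2 changes only through its units, so its form cannot reveal these events. They do lower the ceiling. Indeed, Remark 3.3 shows that

$$
\frac{\varrho}{4\pi\sigma^2}\le\frac{j_1}{u_1V_1}, \tag{3}
$$

with equality if and only if there are no clonal events. The right-hand side involves only ordinary reproduction. At this order, then, large events appear as a discrepancy between the density of distant genetic ancestors and the value predicted from local parameters.

## 3. Genealogies at one locus

We write $A\lesssim B$ if $A\le CB$, and $A\asymp B$ if also $B\lesssim A$. Constants may depend on the model, the points $y_\alpha$ and the upper bound on $R$. We set $\hat w(\xi)=\int e^{i\xi\cdot z}w(z)\,dz$ and

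$$
p_s(z)=\frac1{2\pi\sigma^2s}e^{-|z|^2/(2\sigma^2s)},\qquad\psi(\xi)=\int(1-\cos\xi\cdot z)J(z)\,dz .
$$

Then $\psi(\xi)\asymp|\xi|^2\wedge1$ and $\psi(\xi)=\sigma^2|\xi|^2/2+O(|\xi|^4)$. Since $\hat J$ is nonnegative and integrable, Fourier inversion gives the usual local central limit theorem: the displacement of a lineage at time $s$ has an exponentially small atom at $0$, and otherwise has a density equal to $p_s+o(1/s)$, uniformly in space.

Let $B_0$ be the closed disc of radius $r_0$ about the origin. Lineages more than $r_0$ apart cannot be affected by the same event, and so they move independently. The next lemma uses only this fact and (M1). In particular, it holds for lineages at any loci, and for lineages driven by conditionally independent copies of $\omega(x)$.

**Lemma 3.1.** *The following hold for large $s$.*

(a) *Fix $A\ge0$. If two lineages start at distance at least $\sqrt s(\log s)^{-A}$, the probability that they come within $r_0$ of each other by time $s$ is at most $C_A\log\log s/\log s$.*

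(b) *If three lineages start at mutual distances at least $\sqrt s/\log s$, the probability that they are all in one individual at time $s$ is at most $C(\log\log s/\log s)^2$.*

*Proof.* (a) Let $W$ be the difference of two independent lineages, and put $s_0=s(\log s)^{-2A-2}$. By Doob's inequality, $W$ enters $B_0$ before $s_0$ with probability $O((\log s)^{-2})$. By the local central limit theorem,

$$
\mathbb E_z\int_0^s\mathbf 1_{\{W_r\in B_0\}}dr\asymp\log s\qquad\text{uniformly in }z\in B_0. \tag{4}
$$

From any starting point, the expected time spent in $B_0$ during $[s_0,2s]$ is $O(\log(2s/s_0))$. The strong Markov property and (4) therefore bound the probability of a first entrance during $[s_0,s]$ by $C_A\log\log s/\log s$.

(b) Until two of them first come within $r_0$, the lineages can be coupled with three independent walks. Consider the first such contact of a given pair of these walks. It occurs before $s(\log s)^{-4}$ with probability $O((\log s)^{-2})$, by Doob's inequality. If it occurs later, then conditionally on the pair, the third walk is within $\sqrt s(\log s)^{-3}$ of them at that moment with probability $O((\log s)^{-2})$.

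Outside these events, the lineages must make a first contact, and then a second one from distance at least $\sqrt s(\log s)^{-3}$. Apply (a) to each, using the strong Markov property at the first. ∎

Now consider two lineages in distinct individuals. Let $Z$ be the difference of their locations, killed at the first time $\tau$ at which they are in the same individual. The law of $Z$ does not depend on the loci concerned. The killing rate is

$$
h(z)=\sum_ih_i(z),\qquad h_i(z)=\frac{\lambda_iu_i^2V_i(z)}{j_i}.
$$

Write $V_i(z,z')=|B(0,r_i)\cap B(z,r_i)\cap B(z',r_i)|$. The intensity of jumps from $z$ to $z'$ is

$$
J^*(z,z')=\sum_i\lambda_i\Big[\frac{2u_i}{V_i}\big(V_i(z-z')-u_iV_i(z,z')\big)+u_i^2\Big(1-\frac1{j_i}\Big)\frac{V_i(z)V_i(z')}{V_i^2}\Big].
$$

The first term accounts for events that move one lineage, and the second for events that move both to distinct parents.

The kernel $J^*$ is bounded and symmetric. It is at least $cJ(z-z')$ for some $c>0$, and it equals $2J(z-z')$ unless both $z$ and $z'$ lie in $B_0$. Let $\mathcal L$ and $\mathcal L_0$ be the generators of $Z$ and $W$, and let $P_s=e^{s\mathcal L}$. This semigroup is symmetric and sub-Markovian. For $w\in L^1\cap L^2$,

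$$
\mathcal E(w):=-\langle w,\mathcal Lw\rangle\gtrsim\int\psi\,|\hat w|^2d\xi,\qquad\|(\mathcal L-\mathcal L_0)w\|_1\lesssim\int_{B_0}|w|, \tag{5}
$$

and $(\mathcal L-\mathcal L_0)w$ is supported in $B_0$.

Call $w$ *admissible* if $0\le w\le Ch$ for some $C$ and $\int w>0$. Some convolution power of $J$ is bounded below on $B(0,2r_0)$, and all rates are bounded. Hence, for admissible $w$,

$$
\inf\{P_sw(z):z\in B_0,\ 1/2\le s\le1\}>0. \tag{6}
$$

Put $b_s=P_sh$, so that $s\mapsto b_s(z)$ is the density of $\tau$ under $\mathbb P_z$. For admissible $w$, set

$$
m_w(s)=\int P_sw=\int w(z)\,\mathbb P_z(\tau>s)\,dz,\qquad f_w(s)=-m_w'(s)=\langle w,b_s\rangle .
$$

**Proposition 3.2.** *For each admissible $w$ there is a constant $\mathcal C(w)\in(0,\infty)$ such that, as $s\to\infty$,*

$$
m_w(s)\sim\frac{\mathcal C(w)}{\log s},\qquad f_w(s)\sim\frac{\mathcal C(w)}{s\log^2s}. \tag{7}
$$

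*We have $\mathcal C(h)=4\pi\sigma^2$. Moreover, $\sup_zb_s(z)\lesssim1/(s\log s)$ for $s\geq2$, and for every $\zeta>0$,*

$$
b_s(z)=\frac{4\pi\sigma^2}{\log s}\big(p_{2s}(z)+o(1/s)\big)\qquad\text{uniformly in }|z|\ge\zeta\sqrt s. \tag{8}
$$

The idea is that, conditionally on survival, $Z_s$ is nearly Gaussian. By symmetry $f_w(2s)=\langle P_sw,P_sh\rangle$, which turns this approximation into a differential equation for $m_w$.

*Proof.* Write $m=m_h$ and $w_s=P_sw$.

*Step 1: Orders of magnitude.* Let $A(s)=\int\mathbb P_z(W\text{ visits }B_0\text{ by time }s)\,dz$. The expected time spent by $W$ in $B_0$ during $[0,s]$, integrated over the starting point, is $s|B_0|$. Applying this at times $s$ and $2s$ and using (4), we find $A(s)\asymp s/\log s$. By (6),

$$
A(s-1)\lesssim\int\mathbb P_z(\tau\le s)\,dz=\int_0^sm(r)\,dr\le A(s).
$$

As $m$ is nonincreasing, it follows that $m(s)\asymp1/\log s$.

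Next we use Nash's argument [15]. Let $\phi\in L^1\cap L^2$ and $\eta\in(0,1]$. Splitting Plancherel's integral at $|\xi|^2=\eta$ and using (5) gives $\|\phi\|_2^2\lesssim\eta\|\phi\|_1^2+\mathcal E(\phi)/\eta$. Thus $y(s)=\|P_s\phi\|_2^2$ satisfies $y'\le-c\eta y+C\eta^2\|\phi\|_1^2$. Taking $\eta=3/(3+cs)$ and integrating, we obtain

$$
\|P_s\phi\|_2^2\lesssim\frac{\|\phi\|_1^2}{1+s}+\frac{\|\phi\|_2^2}{(1+s)^3}. \tag{9}
$$

With $\phi=b_s$, this bounds $f_h(4s)=\|b_{2s}\|_2^2$, and so

$$
f_h(s)\lesssim\chi(s):=\frac1{(1+s)\log^2(2+s)} .
$$

By (6), $\int_{B_0}b_s\lesssim\langle P_1h,b_s\rangle=f_h(s+1)$. Since $w_s\lesssim b_s$, we conclude that

$$
f_w(s)+\|w_s\|_2^2+\int_{B_0}w_s\lesssim\chi(s). \tag{10}
$$

*Step 2: Gaussian approximation.* Put $e_s=(\mathcal L-\mathcal L_0)w_s$. Then $\hat e_s(0)=m_w'(s)$, and (5) and (10) give $|\hat e_s(\xi)-\hat e_s(0)|\lesssim|\xi|\chi(s)$. The function $d_s(\xi)=\hat w_s(\xi)-m_w(s)e^{-2s\psi(\xi)}$ satisfies $d_0(\xi)=O(|\xi|)$ and

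$$
\partial_sd_s+2\psi d_s=\hat e_s-m_w'(s)e^{-2s\psi}=O\big((|\xi|+s|\xi|^2)\chi(s)\big).
$$

Consequently $|d_s(\xi)|\lesssim|\xi|+s|\xi|^2/\log^2s$ for $s\ge2$.

Let $\xi_s=s^{-1/2}(\log s)^{1/4}$. The last bound and the expansion of $\psi$ give

$$
\int_{|\xi|\le\xi_s}\big|\hat w_s-m_w(s)\hat p_{2s}\big|^2d\xi\lesssim s^{-1}(\log s)^{-5/2}.
$$

The spectral theorem gives $\mathcal E(w_s)\le\|w_{s/2}\|_2^2/s$. So, by (5) and (10),

$$
\int_{|\xi|>\xi_s}|\hat w_s|^2d\xi\lesssim\xi_s^{-2}\mathcal E(w_s)\lesssim s^{-1}(\log s)^{-5/2}.
$$

The corresponding tail of $m_w(s)\hat p_{2s}$ is smaller. Therefore

$$
\|w_s-m_w(s)p_{2s}\|_2\lesssim s^{-1/2}(\log s)^{-5/4}. \tag{11}
$$

*Step 3: Proof of (7).* We have $f_w(s)=\langle w_{s/2},b_{s/2}\rangle$ and $\|p_s\|_2^2=1/(4\pi\sigma^2s)$. Also $m_w(s/2)-m_w(s)\lesssim(\log s)^{-2}$ by (10). Hence (11) yields

$$
f_w(s)=\frac{m_w(s)m(s)}{4\pi\sigma^2s}+O\big(s^{-1}(\log s)^{-9/4}\big). \tag{12}
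$$

For $w=h$ this says that $(1/m)'(s)\sim1/(4\pi\sigma^2s)$, and so $m(s)\sim4\pi\sigma^2/\log s$.

For general $w$, (12) gives $(m_w/m)'(s)=O(s^{-1}(\log s)^{-5/4})$. This is integrable, so $m_w/m$ converges. The limit is positive, since $P_1w\gtrsim h$ by (6). This proves the first part of (7), and the second follows from (12).

*Step 4: Pointwise estimates.* Decompose the law of $Z_s$ on $\{\tau>s\}$ according to the first jump, whose rate is bounded below. Apart from an atom of mass at most $e^{-cs}$, this law has a density bounded by $\int_0^se^{-cr}P_{s-r}[J^*(z,\cdot)]\,dr$. By (9), its $L^2$ norm is $O(s^{-1/2})$, uniformly in the starting point $z$. Using (11), we get

$$
b_{2s}(z)=\mathbb E_z[b_s(Z_s);\tau>s]=m(s)\,\mathbb E_z[p_{2s}(Z_s);\tau>s]+O\big(s^{-1}(\log s)^{-5/4}\big).
$$

The uniform upper bound follows. If $|z|\ge\zeta\sqrt s$, Lemma 3.1(a) shows that $Z$ agrees with $W$ up to time $s$ with probability tending to one. The central limit theorem then gives $\mathbb E_z[p_{2s}(Z_s);\tau>s]=p_{4s}(z)+o(1/s)$, which proves (8). ∎

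The separation of two lineages just after a recombination has the density

$$
q(z)=\frac1a\sum_{i\text{ sexual}}\frac{\lambda_iu_iV_i(z)}{V_i},
$$

which is admissible. Thus $\bar F=m_q$, and the constant of Section 1.4 is $\varrho=a\,\mathcal C(q)$.

**Remark 3.3.** By (7), $\mathcal C$ is additive and homogeneous. If type $1$ is the only sexual type, then $aq=j_1h_1/(u_1V_1)$, and so

$$
\varrho=\frac{j_1}{u_1V_1}\Big(4\pi\sigma^2-\sum_{i\text{ clonal}}\mathcal C(h_i)\Big).
$$

This proves (3) and its case of equality. Without clonal events, $\sigma^2=ar_1^2/2$ and $\varrho=2aj_1/u_1$.

## 4. Genealogies at two loci

### 4.1. The effective recombination rate

Consider the lineages of two loci at distance $g\in(0,R]$, taken from the same individual or from different ones. Let $D_s=\partial$ if they are in the same individual at time $s$. Otherwise let $D_s$ be the difference of their locations.

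This is a Markov process. It leaves $\partial$ at rate $a_g=a(1-e^{-2g})/2\asymp g$, jumps to a point with density $q$, and then evolves as $Z$ until it returns to $\partial$ at time $\tau$. Put

$$
K_g(s,z)=\mathbb P_z(D_s=\partial),\qquad K_g(s)=K_g(s,\partial),\qquad U_g(s)=\int_0^sK_g(r)\,dr .
$$

Decomposing at the last exit from $\partial$ and at the first visit to $\partial$, respectively, gives

$$
1=K_g(s)+a_g\int_0^sK_g(r)\bar F(s-r)\,dr, \tag{13}
$$

$$
K_g(s,z)=\int_0^sK_g(r)\,b_{s-r}(z)\,dr,\qquad z\in\mathbb R^2. \tag{14}
$$

**Lemma 4.1.**

(a) *Uniformly in $s\ge2$, $g\le R$ and $z\in\mathbb R^2\cup\{\partial\}$,*

$$
U_g(s)\lesssim\frac{\log s}{g},\qquad K_g(s,z)\lesssim\frac1{gs}+\Big(\frac{\log s}{gs}\Big)^5 .
$$

*In particular, $K_g(s,z)\lesssim1/(gs)$ when $gs\ge(\log s)^{5/4}$.*

(b) *Fix $\zeta>0$. If $s\to\infty$ and $g\to0$ with $gs\ge(\log s)^{5/4}$, then $K_g(s)\sim1/(\varrho gs)$ and*

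$$
K_g(s,z)=\frac{4\pi\sigma^2}{\varrho g}\big(p_{2s}(z)+o(1/s)\big)\qquad\text{uniformly in }|z|\ge\zeta\sqrt s .
$$

This is a local renewal theorem for a slowly varying tail. Such theorems are known for a fixed renewal law (see [2]), but we need uniformity in $g$. We obtain it by the classical device of differentiating the Laplace transform.

*Proof.* We drop the index $g$ from $K$ and $U$. By (13), $a_gU(s)\bar F(s)\le1$, which gives the bound on $U$.

Write $\tilde f_q$ for the Laplace transform of $f_q$. That of $K$ is $[\lambda+a_g(1-\tilde f_q(\lambda))]^{-1}$. Differentiating in $\lambda$ and inverting, we obtain

$$
sK(s)=(K*K)(s)+a_g(K*K*f^\circ)(s),\qquad f^\circ(r):=rf_q(r). \tag{15}
$$

By (7), $f^\circ$ is bounded and $f^\circ(r)\sim\mathcal C(q)/\log^2r$.

Let $\bar K(s)=\sup_{[s/4,s]}K$. Then $(K*K)(r)\le2U(s)\bar K(s)$ for $r\in[s/2,s]$. Fix $\eta\in(0,1)$, and split the last convolution in (15) according to whether the argument of $f^\circ$ exceeds $s^{1-\eta}$. For large $s$ this gives

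$$
K(s)\le\frac{a_gU(s)^2}{s}\sup_{r\ge s^{1-\eta}}f^\circ(r)+C\Big(\frac{\log s}{gs}+\frac{\log s}{s^\eta}\Big)\bar K(s). \tag{16}
$$

(a) We may assume that $s$ is large and $gs\ge\log s$. Take $\eta=1/2$. The first term in (16) is $O(1/(gs))$. Iterate (16) five times and then use $K\le1$. Since $(s^{-1/2}\log s)^5\lesssim1/(gs)$, this gives the bound for $z=\partial$. For $z\in\mathbb R^2$, (14) and Proposition 3.2 give $K(s,z)\le\bar K(s)+CU(s)/(s\log s)$, which suffices.

(b) Splitting the integral in (13) at $s/2$, we get

$$
1\le K(s)+a_gU(s)\bar F(s/2)+C\frac{gs}{\log s}\bar K(s).
$$

By (a), the first and last terms tend to zero if $s\to\infty$ and $gs/\log s\to\infty$. Together with $a_gU(s)\bar F(s)\le1$, this shows that

$$
U(s)\sim\frac{\log s}{\varrho g}\qquad\text{as }s\to\infty,\ g\to0,\ \frac{gs}{\log s}\to\infty. \tag{17}
$$

Under the assumptions of (b), the second term in (16) is $o(1/(gs))$, and the first is asymptotic to $(1-\eta)^{-2}/(\varrho gs)$. In the other direction, (15) gives

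$$
sK(s)\ge a_gU(s/4)^2\inf_{[s/2,s]}f^\circ\sim\frac1{\varrho g}.
$$

Letting $\eta\to0$ proves the first assertion.

For the second, put $s'=s(\log s)^{-1/8}$, so that $U(s')\sim U(s)$ by (17). We split the integral (14) into three parts. By (8) and (17), the range $r\le s'$ gives the claimed expression. The range $s'<r\le s/2$ contributes at most $C(U(s)-U(s'))/(s\log s)=o(1/(gs))$. The range $r>s/2$ contributes at most $\bar K(s)\mathbb P_z(\tau\le s)$, which is $o(1/(gs))$ by (a) and Lemma 3.1(a). ∎

*Proof of Proposition 1.1.* Part (b) is contained in Lemma 4.1. For (a), let $g=l\ell_t$. Then $a_gt\bar F(rt)\to l$ uniformly for $r\in[(\log t)^{-2},1]$, and this quantity is $O(\log t)$ for all $r$. So (13) gives

$$
K_g(xt)=1-l\int_0^xK_g(rt)\,dr+o(1),
$$

uniformly in $x\in[0,1]$. Gronwall's lemma yields $K_g(xt)\to e^{-lx}$. ∎

### 4.2. Decorrelation of the locations

From now on, $L=\log t$. Let $\mu^\alpha_{g,s}$ be the conditional law of $Y(\gamma^\alpha_g(s))$ given $\mathcal P$ and $\omega(g/2)$. By (M2), it is also the conditional law of this location given $\mathcal H_{g/2}$.

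We condition on the midpoint because of reversibility. *Given $\mathcal P$ and $\omega(g/2)$, the locations of $\gamma_0^\alpha(s)$ and $\gamma_g^\alpha(s)$ are independent, and both have law $\mu_{g,s}^\alpha$.* The next lemma shows that this random measure is close to its mean on sets of area much larger than $1/g$.

**Lemma 4.2.** *For all $s\ge0$ and $\xi\in\mathbb R^2$, identifying $\partial$ with $0$,*

$$
\big|\mathbb E_\partial e^{i\xi\cdot D_s}-e^{-2s\psi(\xi)}\big|\lesssim\psi(\xi)\int_0^se^{-2(s-r)\psi(\xi)}K_g(r+1)\,dr. \tag{18}
$$

*Let $t$ be large, $L^3/t\le g\le R$ and $T\in[t/2,t]$, and put $\mu=\mu^\alpha_{g,T}$. For every bounded Borel set $Q$ with $|Q|\le t/L$,*

$$
\int\operatorname{Var}\mu(z+Q)\,dz\lesssim\frac{|Q|}{gt}. \tag{19}
$$

*Moreover,*

$$
\mathbb E\big[\mu\otimes\mu\{(z,z'):|z-z'|\le g^{-1/2}\}\big]\lesssim\frac1{gt}. \tag{20}
$$

*Proof.* If an event displaces the two lineages by $\Delta_1$ and $\Delta_2$, then

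$$
e^{i\xi\cdot(\Delta_1-\Delta_2)}-1=(e^{i\xi\cdot\Delta_1}-1)+(e^{-i\xi\cdot\Delta_2}-1)+(e^{i\xi\cdot\Delta_1}-1)(e^{-i\xi\cdot\Delta_2}-1).
$$

Each lineage has jump intensity $J$, whatever the state of the other. The last term is $O(\psi(\xi))$ and vanishes unless both lineages move. Such events occur at a bounded rate, and only when $D\in B_0\cup\{\partial\}$. Hence

$$
\frac d{ds}\mathbb E_\partial e^{i\xi\cdot D_s}=-2\psi(\xi)\,\mathbb E_\partial e^{i\xi\cdot D_s}+O\big(\psi(\xi)\,\mathbb P_\partial(D_s\in B_0\cup\{\partial\})\big).
$$

By (6), $K_g(1,\cdot)$ is bounded below on $B_0\cup\{\partial\}$, uniformly in $g$. The last probability is therefore at most $CK_g(s+1)$, and (18) follows.

At $s=T$, the left-hand side of (18) equals $\mathbb E|\hat\mu(\xi)-\mathbb E\hat\mu(\xi)|^2$. Splitting the integral at $T/2$ and using Lemma 4.1(a), we bound it by

$$
\frac C{gt}+\frac{CL}g\,\psi(\xi)e^{-T\psi(\xi)}.
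$$

Now $\int|\hat{\mathbf 1}_Q|^2\psi e^{-T\psi}d\xi\lesssim|Q|^2t^{-2}+|Q|e^{-ct}$, so Plancherel's identity gives (19).

For (20), take $Q=B(0,g^{-1/2})$. The left-hand side is at most $Cg\int\mathbb E[\mu(z+Q)^2]\,dz$. The local central limit theorem gives $\int(\mathbb E\mu(z+Q))^2dz\lesssim|Q|^2/t$, and we conclude by (19). ∎

## 5. Genealogies along the chromosome

Write $\ell=\ell_t$, fix $\varepsilon\in(0,1)$ and put $\delta=\varepsilon\ell$. We shall first count the ancestors of the loci in $\delta\mathbb Z$, and let $\varepsilon\to0$ at the end. The central quantities are

$$
G_g^{\alpha\beta}=\mathbb P\big(\gamma_g^\beta(t)=\gamma_0^\alpha(t)\,\big|\,\mathcal H_0\big),\qquad \bar Y^\alpha=\frac{Y(\gamma_0^\alpha(t))}{\sqrt t}.
$$

By Lemma 4.1(a),

$$
\mathbb E\,G^{\alpha\beta}_{k\delta}\le C_\varepsilon\Big(\frac1{kL}+\frac1{k^5}\Big),\qquad1\le k\le R/\delta. \tag{21}
$$

### 5.1. Nearby loci

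**Lemma 5.1.** *Fix $l>0$ and let $g=l\ell$. Then $G_g^{\alpha\beta}\to e^{-l}\mathbf 1_{\{\alpha=\beta\}}$ in $L^1$.*

*Proof.* For $\alpha\ne\beta$ this follows from Lemma 3.1(a).

For $\alpha=\beta$, put $N=\lfloor L^3\rfloor$ and $t_k=kt/N$. Start a lineage of locus $g$ from the individual $\gamma^\alpha_0(t_{k-1})$ at time $t_{k-1}$. Let $\eta_k$ be the conditional probability, given $\mathcal H_0$, that it is not in $\gamma^\alpha_0(t_k)$ at time $t_k$. These events involve disjoint families of chains, so

$$
G_g^{\alpha\alpha}\ge\prod_{k=1}^N(1-\eta_k).
$$

By (M1) and translation invariance, the $\eta_k$ are independent and identically distributed. Since $a_gt/N\to0$, we have $K_g\to1$ uniformly on $[0,t/N]$, and (13) gives

$$
\mathbb E\eta_1=1-K_g(t/N)\sim a_g\int_0^{t/N}\bar F(r)\,dr\sim\frac lN .
$$

Moreover, $\eta_1$ is at most $g$ times the number of births along $\gamma_0^\alpha$ during $[0,t/N]$. This number is Poisson with mean of order $t/N$. Thus $N\mathbb E\eta_1^2\lesssim(gt)^2/N\to0$.

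It follows that $\sum\eta_k\to l$ and $\sum\eta_k^2\to0$ in probability, so the product converges to $e^{-l}$. On the other hand, $\mathbb EG_g^{\alpha\alpha}\to e^{-l}$ by Proposition 1.1(a). The lower bound and the convergence of the mean together give convergence in $L^1$. ∎

### 5.2. Distant loci

**Proposition 5.2.** *Fix $\kappa'\in(0,\kappa)$ and let $\mathcal G=\delta\mathbb N\cap[L^3/t,\ t^{\kappa'-1}]$. For all $\alpha,\beta$,*

$$
\sum_{g\in\mathcal G}G_g^{\alpha\beta}-\frac{2\kappa'}\varepsilon\,\varphi_\beta(\bar Y^\alpha)\longrightarrow0\qquad\text{in }L^1.
$$

The proof is a law of large numbers across scales. If two loci at distance $g$ have the same ancestor at time $t$, their lineages came together about $1/g$ units of time earlier, up to logarithmic factors. Very different values of $g$ therefore use disjoint periods of time. As in Lemma 5.1, we know the mean, so a lower bound is enough.

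*Proof.* All estimates below are uniform in $g\in\mathcal G$, and constants may depend on $\kappa'$. Define

$$
\Xi_g=\varrho gt\;\mathbb P\big(\gamma^\beta_g(t)=\gamma^\alpha_0(t)\,\big|\,\mathcal H_{g/2}\big),
$$

and let $(w_g)_{g\in\mathcal G}$ be the probability weights proportional to $1/g$. Since $\varrho\delta t=\varepsilon L$, we have $\sum_{\mathcal G}1/(\varrho gt)\to\kappa'/\varepsilon$. Conditioning on $\mathcal H_0$ is a contraction of $L^1$, and $\bar Y^\alpha$ is $\mathcal H_0$-measurable. It therefore suffices to prove that $\sum w_g\Xi_g-2\varphi_\beta(\bar Y^\alpha)\to0$ in $L^1$.

By Lemma 4.1(b), $\mathbb E\,\Xi_g\to e^{-|y_\alpha-y_\beta|^2/(4\sigma^2)}$, whether or not $\alpha=\beta$. By the central limit theorem, $2\mathbb E\varphi_\beta(\bar Y^\alpha)$ has the same limit. So we need only show that

$$
\mathbb E\Big(2\varphi_\beta(\bar Y^\alpha)-\sum_{g\in\mathcal G}w_g\Xi_g\Big)_+\longrightarrow0. \tag{22}
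$$

Fix a small $\zeta>0$. For $g\in\mathcal G$, set

$$
S=S_g=\frac{L^{5/4}}g,\qquad s=s_g=\frac1{gL},\qquad T=T_g=t-s-S .
$$

Then $S\le tL^{-7/4}$, $\log S\asymp L$ and $gS\ge(\log S)^{5/4}$. Write $\mu^\alpha=\mu^\alpha_{g,T}$, $\mu^\beta=\mu^\beta_{g,T}$ and $z_0=Y(\gamma_0^\alpha(T))$.

*Step 1: The measure $\mu^\beta$ is regular near $z_0$.* Tile the plane by squares $B$ of side $\zeta^2\sqrt S$. Averaging over translations of the tiling and using (19), we can choose a deterministic tiling for which

$$
\sum_B\big(\operatorname{Var}\mu^\alpha(B)+\operatorname{Var}\mu^\beta(B)\big)\lesssim\frac1{gt}. \tag{23}
$$

Since $\mathbb E\mu^\alpha(B)\lesssim S/t$, we also have $\sum_B\mathbb E[\mu^\alpha(B)^2]\lesssim S/t$.

Call a square $B$ *bad* if either

$$
|\mu^\beta(B)-\mathbb E\mu^\beta(B)|>\frac{\zeta|B|}t
\qquad\text{or}\qquad
\mu^\beta\otimes\mu^\beta\{z\in B,\ |z-z'|\le g^{-1/2}\}>\frac{L^{1/4}S}{gt^2}.
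$$

By (23), (20) and Markov's inequality, the expected number of bad squares is at most

$$
C_\zeta\,\frac tS\Big(\frac1{gS}+L^{-1/4}\Big)\le 2C_\zeta\,\frac tS\,L^{-1/4}.
$$

Let $\mathcal O$ be the event that no bad square lies within distance $\sqrt S/\zeta$ of $z_0$. Given $\mathcal P$ and $\omega(g/2)$, the bad squares are determined and $z_0$ has law $\mu^\alpha$. Each bad square has at most $C_\zeta$ squares within distance $\sqrt S/\zeta$. The Cauchy–Schwarz inequality therefore gives

$$
\mathbb P(\mathcal O^c)\le C_\zeta\Big(\frac St\Big)^{1/2}\Big(\frac tS\,L^{-1/4}\Big)^{1/2}\longrightarrow0 .
$$

*Step 2: Restriction to a time window.* Let $\mathcal U$ be the union of the squares contained in the annulus $\{z:\zeta\sqrt S\le|z-z_0|\le\sqrt S/\zeta\}$. Define

$$
E=\big\{Y(\gamma_g^\beta(T))\in\mathcal U,\ \gamma_g^\beta(t-s)=\gamma_0^\alpha(t-s)\big\},\qquad\Xi_g'=\varrho gt\,\mathbf 1_{\mathcal O}\,\mathbb P(E\mid\mathcal H_{g/2}).
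$$

The variable $\Xi'_g$ is $\mathcal F_{t-s}$-measurable. We have $\mathbb P(E)\lesssim1/(gt)$ by Lemma 4.1(a). Given $E$, the two lineages separate during $[t-s,t]$ with probability at most $a_gs$. Hence

$$
\mathbb E(\Xi'_g-\Xi_g)_+\lesssim1/L. \tag{24}
$$

For an individual $v$ present at time $T$, let $\pi(v)=\mathbb P(\gamma^\beta_g(T)=v\mid\mathcal H_{g/2})$. Let $\pi'(v)$ be the conditional probability, given $\mathcal H_{g/2}$, that a lineage of locus $g$ started from $v$ at time $T$ is in $\gamma_0^\alpha(t-s)$ at time $t-s$. The chains used before and after $T$ are conditionally independent, so

$$
\mathbb P(E\mid\mathcal H_{g/2})=\sum_{v:\,Y(v)\in\mathcal U}\pi(v)\pi'(v). \tag{25}
$$

Here $\pi$, $\mathcal U$ and $\mathcal O$ are $\mathcal F_T$-measurable, and $\mu^\beta$ is the image of $\pi$ under $Y$.

*Step 3: The conditional mean.* By (M1), $\mathbb E[\pi'(v)\mid\mathcal F_T]=K_g(S,Y(v)-z_0)$. So Lemma 4.1(b) gives

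$$
\mathbb E[\Xi_g'\mid\mathcal F_T]=\mathbf 1_{\mathcal O}\,4\pi\sigma^2t\int_{\mathcal U}\big(p_{2S}(z-z_0)+o(1/S)\big)\,\mu^\beta(dz).
$$

On $\mathcal O$, the local central limit theorem and $S=o(t)$ show that every square $B\subset\mathcal U$ satisfies

$$
\Big|\frac{t\mu^\beta(B)}{|B|}-\frac{\varphi_\beta(z_0/\sqrt t)}{2\pi\sigma^2}\Big|\le\zeta+o(1).
$$

The upper and lower Riemann sums of $p_{2S}(\cdot-z_0)$ over these squares are both $1+O(\zeta)$. Hence, with $C$ independent of $\zeta$,

$$
\mathbb E[\Xi_g'\mid\mathcal F_T]\ge\mathbf 1_{\mathcal O}\big(2\varphi_\beta(z_0/\sqrt t)-C\zeta-o(1)\big).
$$

Since $\mathbb P(\mathcal O)\to1$ and $\mathbb E|z_0/\sqrt t-\bar Y^\alpha|^2\to0$, we obtain

$$
\mathbb E\big(2\varphi_\beta(\bar Y^\alpha)-\mathbb E[\Xi_g'\mid\mathcal F_T]\big)_+\le C\zeta+o(1). \tag{26}
$$

*Step 4: The second moment.* The quantity $\mathbb E[\pi'(v)\pi'(v')\mid\mathcal F_T]$ is the probability that three lineages are in one individual after time $S$. One is the lineage of locus $0$, started at $z_0$. The other two start from $v$ and $v'$ and are driven by copies of $\omega(g)$ that are conditionally independent given $\mathcal H_{g/2}$.

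Suppose that $Y(v),Y(v')\in\mathcal U$. If $|Y(v)-Y(v')|>g^{-1/2}=\sqrt S\,L^{-5/8}$, then for large $t$ all three initial distances exceed $\sqrt S/\log S$. Lemma 3.1(b) then bounds the probability by $C(\log L/L)^2$. For the remaining pairs we use the bound $K_g(S,Y(v)-z_0)\lesssim1/(gS)$.

On $\mathcal O$ we have $\mu^\beta(\mathcal U)\le C_\zeta S/t$, and the remaining pairs have total weight at most $C_\zeta L^{1/4}S/(gt^2)$. Squaring (25), we find

$$
\mathbb E[(\Xi'_g)^2]\le C_\zeta(gt)^2\Big[\frac{S^2}{t^2}\Big(\frac{\log L}L\Big)^2+\frac{L^{1/4}S}{gt^2}\cdot\frac1{gS}\Big]= C_\zeta\big[L^{1/2}(\log L)^2+L^{1/4}\big]. \tag{27}
$$

*Step 5: Summation over scales.* The variable $M_g=\Xi_g'-\mathbb E[\Xi_g'\mid\mathcal F_{T_g}]$ is $\mathcal F_{t-s_g}$-measurable and has conditional mean zero given $\mathcal F_{T_g}$. If $g'\ge2L^{9/4}g$, then $T_{g'}\ge t-s_g$, and so $\mathbb E[M_gM_{g'}]=0$.

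For each $g$, the total weight of those $g'$ that lie within a factor $2L^{9/4}$ of $g$ is $O(\log L/L)$. By (27),

$$
\mathbb E\Big[\Big(\sum_{g\in\mathcal G}w_gM_g\Big)^2\Big]\le C_\zeta L^{-1/2}(\log L)^3\longrightarrow0 .
$$

Together with (24) and (26), this bounds the upper limit of the left-hand side of (22) by $C\zeta$. Letting $\zeta\to0$ completes the proof. ∎

### 5.3. Proof of the main results

For $\kappa'\in(0,\kappa]$, set

$$
\theta_{\kappa'}(y)=\frac1{e^\varepsilon-1}+\frac{2\kappa'}\varepsilon\,\Phi(y).
$$

If $\kappa'<\kappa$ and $H=\lfloor t^{\kappa'-1}/\delta\rfloor$, then for every $\alpha$,

$$
\sum_{\beta=1}^n\sum_{k=1}^HG_{k\delta}^{\alpha\beta}-\theta_{\kappa'}(\bar Y^\alpha)\longrightarrow0\qquad\text{in }L^1. \tag{28}
$$

Indeed, Lemma 5.1 deals with $k\le A$ for any fixed $A$, and Proposition 5.2 deals with $k\delta\ge L^3/t$. By (21), the other terms have total expectation at most $C_\varepsilon(A^{-4}+\log L/L)$, and we let $A\to\infty$.

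*Proof of Theorem 1.2.* Let $N=\lceil R/\delta\rceil$. A *site* is a pair $p=(i,\alpha)$ with $0\le i<N$ and $1\le\alpha\le n$. Its ancestor is $\gamma_{i\delta}^\alpha(t)$, and $\bar Y_p$ denotes the location of that ancestor divided by $\sqrt t$.

Order the sites lexicographically. Let $N_p^-$ and $N_p^+$ be the numbers of earlier and of later sites with the same ancestor as $p$. For bounded continuous $f:\mathbb R^2\to\mathbb R$ and $k\ge0$, set

$$
\nu_k(f)=\frac1N\sum_pf(\bar Y_p)\mathbf 1_{\{N_p^-=k\}},\qquad\nu_{\ge k}(f)=\sum_{k'\ge k}\nu_{k'}(f).
$$

*Step 1: The profile of the material.* We claim that

$$
\nu_{\ge0}(f)\longrightarrow\int f(y)\frac{\Phi(y)}{2\pi\sigma^2}\,dy\qquad\text{in }L^1. \tag{29}
$$

Fix $\alpha$ and $\xi$. The mean of $N^{-1}\sum_j\exp(i\xi\cdot\bar Y_{(j,\alpha)})$ tends to $\exp(i\xi\cdot y_\alpha-\sigma^2|\xi|^2/2)$. By (18) and Lemma 4.1(a), the covariance of two terms whose loci are at distance $g$ is at most $C_\xi\min(1,L/(gt))$ in modulus. Since $Rt/L\to\infty$, the variance of the average tends to zero.

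The empirical characteristic functions thus converge in probability. This implies weak convergence in probability of the empirical measures, and (29) follows.

*Step 2: A closed equation.* An ancestor with more than $k$ sites has exactly one site $p$ with $N_p^-=k$. For that site, $N_p^+$ counts the sites $p'$ of the same ancestor with $N_{p'}^->k$. Therefore

$$
\nu_{\ge k+1}(f)=\frac1N\sum_pf(\bar Y_p)\mathbf 1_{\{N^-_p=k\}}N_p^+. \tag{30}
$$

We show that $N_p^+$ can be replaced here by $\theta(\bar Y_p)$, where $\theta=\theta_\kappa$.

Fix $\kappa'<\kappa$, with $H$ as above. For $p=(i,\alpha)$, let $\tilde N_p$ be the number of pairs $(j,\beta)$ with $i<j\le i+H$ and $\gamma^\beta_{j\delta}(t)=\gamma^\alpha_{i\delta}(t)$. We allow $j\geq N$, since $\omega$ is defined on all of $\mathbb R$. There are three sources of difference between $N_p^+$ and $\tilde N_p$:

- sites with $j=i$, whose expected number tends to zero by Lemma 3.1(a);
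- sites with $j>i+H$, whose expected number is at most $C_\varepsilon(\kappa-\kappa')+o(1)$ by (1) and (21);
- indices $j\ge N$, whose expected number is at most $C_\varepsilon$, and which affect only a fraction $H/N\to0$ of the sites.

Consequently

$$
\frac1N\sum_p\mathbb E|N_p^+-\tilde N_p|\le C_\varepsilon(\kappa-\kappa')+o(1). \tag{31}
$$

Next we truncate at an integer level $A\geq1$. The counting that gave (30) also gives

$$
\sum_p\mathbf 1_{\{N_p^-=k\}}(N_p^+-A)_+=\#\{p:N_p^->k+A\}.
$$

By (21), $\mathbb EN_p^-\le C_\varepsilon$. Using Markov's inequality and (31), we deduce that

$$
\frac1N\sum_p\mathbb E\big[\mathbf 1_{\{N_p^-=k\}}(\tilde N_p-A)_+\big]\le C_\varepsilon\big(A^{-1}+\kappa-\kappa'\big)+o(1). \tag{32}
$$

For $p=(i,\alpha)$, the variables $\bar Y_p$ and $N_p^-$ are $\mathcal H_{i\delta}$-measurable, while $\tilde N_p$ is $\mathcal H_{(i+H)\delta}$-measurable. So the bounded variables

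$$
f(\bar Y_p)\mathbf 1_{\{N_p^-=k\}}\big(\tilde N_p\wedge A-\mathbb E[\tilde N_p\wedge A\mid\mathcal H_{i\delta}]\big)
$$

are orthogonal when their indices $i$ differ by more than $H$. As $H/N\to0$, their sum divided by $N$ tends to zero in $L^2$. Inequality (32) controls the cost of removing the truncation from both terms.

Finally, by (28) and the stationarity of $\omega$, the difference $\mathbb E[\tilde N_p\mid\mathcal H_{i\delta}]-\theta_{\kappa'}(\bar Y_p)$ tends to zero in $L^1$, uniformly in $p$. Letting $t\to\infty$, then $A\to\infty$ and $\kappa'\uparrow\kappa$, we obtain

$$
\nu_{\ge k+1}(f)-\nu_k(\theta f)\longrightarrow0\qquad\text{in }L^1. \tag{33}
$$

*Step 3: The geometric law.* Applying (33) to $f/(1+\theta)$ gives $\nu_k(f)-\nu_{\ge k}(f/(1+\theta))\to0$. Starting from (29), induction on $k$ yields

$$
\nu_k(f)\longrightarrow\int f\,\frac{\theta^k}{(1+\theta)^{k+1}}\,\frac{\Phi}{2\pi\sigma^2}\,dy\qquad\text{in }L^1 .
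$$

Let $c(v)$ be the number of sites whose ancestor is $v$. The measure $N(\nu_k-\nu_{k+1})$ counts the ancestors with $c(v)=k+1$, and at most $nN/A$ ancestors have $c(v)>A$. Since $\ell/R\sim1/(\varepsilon N)$, we conclude that, in $L^1$,

$$
\frac\ell R\sum_{v:\,c(v)\ge1}F\Big(\frac{Y(v)}{\sqrt t},\varepsilon c(v)\Big)\longrightarrow\int\frac{\Phi}{2\pi\sigma^2\,\varepsilon(1+\theta)}\sum_{k\ge0}F\big(y,\varepsilon(k+1)\big)\frac{\theta^k}{(1+\theta)^{k+1}}\,dy. \tag{34}
$$

We have $\varepsilon(1+\theta)\ge1$, and $\varepsilon(1+\theta)\to\Theta$ as $\varepsilon\to0$. The rescaled geometric law in (34) therefore converges to the exponential law with mean $\Theta(y)$. By dominated convergence, the right-hand side of (34) tends to the limit stated in part (b).

*Step 4: Counting segments.* Let $\Sigma^\alpha$ be the number of segments of the $\alpha$th chromosome. Let $\Delta^\alpha$ be the number of $i<N-1$ for which $\gamma^\alpha_{i\delta}(t)\ne\gamma^\alpha_{(i+1)\delta}(t)$. Then $\Delta^\alpha\le\Sigma^\alpha-1$.

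By (13), $1-K_g(t)\le ag\int_0^t\bar F$. Counting changes of ancestor along finer and finer subdivisions of $[0,R]$ and using Fatou's lemma, we get

$$
\mathbb E[\Sigma^\alpha-1]\le Ra\int_0^t\bar F(r)\,dr\sim\frac R\ell .
$$

The indicators that make up $\Delta^\alpha$, centred by their conditional expectations given $\mathcal H_{i\delta}$, are bounded martingale differences. By Lemma 5.1 and stationarity, these conditional expectations tend to $1-e^{-\varepsilon}$ in $L^1$. Hence $(\ell/R)\Delta^\alpha\to(1-e^{-\varepsilon})/\varepsilon$ in $L^1$, and

$$
\limsup_{t\to\infty}\frac\ell R\,\mathbb E[\Sigma^\alpha-1-\Delta^\alpha]\le1-\frac{1-e^{-\varepsilon}}\varepsilon\le\frac\varepsilon2. \tag{35}
$$

Letting $\varepsilon\to0$ proves part (a).

*Step 5: Removing the grid.* At least $\Delta^\alpha+1$ segments of the $\alpha$th chromosome contain a site. So the number of genetic ancestors with $c(v)=0$ is at most $\sum_\alpha(\Sigma^\alpha-1-\Delta^\alpha)$, which is controlled by (35).

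A cell $[i\delta,(i+1)\delta)$ of a sampled chromosome contributes equally to $\operatorname{len}(v)$ and to $\delta c(v)$, unless it contains a change of ancestor or is the last cell. Hence

$$
\sum_{v\in\mathcal A_t}\Big|\frac{\operatorname{len}(v)}\ell-\varepsilon c(v)\Big|\le2\varepsilon\Sigma_t .
$$

If $F$ is bounded and Lipschitz, the left-hand sides of (34) and of part (b) thus differ by at most $C_F\varepsilon+o(1)$ in $L^1$. Letting $\varepsilon\to0$ proves (b) for such $F$.

The random measures in (b) therefore converge weakly in probability, and their total masses converge in $L^1$. This gives (b) for every bounded continuous $F$. ∎

*Proof of Corollary 1.3.* Take $\kappa=1$ and $F=1$. The image of the measure $\varphi_1(y)\,dy/(2\pi\sigma^2)$ under $\varphi_1$ is the uniform law on $[0,1]$. For $n=1$, the limit in Theorem 1.2(b) is therefore

$$
\int_0^1\frac{dx}{1+2x}=\frac{\log3}2 .
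$$

Together with Theorem 1.2(a), this proves (a).

For (b), apply the theorem to each of the two individuals and to the pair, and use inclusion–exclusion. The integrand is positive because $x\mapsto x/(1+2x)$ is strictly subadditive on $(0,\infty)$.

As $|y_1-y_2|\to0$, the limit for the pair tends to $\int_0^12\,dx/(1+4x)=\frac12\log5$, by dominated convergence. The shared fraction thus tends to

$$
\frac{\log3-\frac12\log5}{\frac12\log3}=\frac{\log(9/5)}{\log3}. \qquad ∎
$$
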